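\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SSS}{\mathfrak S}

\begin{document}
\title[Ratios and correlations: an equivalence]{Ratios of the Riemann zeta-function and correlations of divisor sums: an equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey and Keating showed that the ratios conjecture and a conjecture on correlations of convolutions of M\"obius and divisor functions lead to the same mean value formula. Assuming the Riemann Hypothesis, we prove that the correlation conjecture, that formula, and the ratios conjecture to the right of the critical line are equivalent in their power-saving forms. The ratios conjecture with square-root error gives the correlations with the optimal error $X^{1/2+\e}$ in mean square over $h\le H$, for every $H\le X^{1-\xi}$, and with a power saving for each $h$ in this range. It also implies the Riemann Hypothesis for all Dirichlet $L$-functions. Conversely, the mean square estimate gives the full ratios formula with up to six numerator factors on the critical line.
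\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $S=(A,B,C,D)$ be a quadruple of finite multisets of complex numbers, called shifts, and put
$$F(s)=\frac{\prod_{\alpha\in A}\zeta(s+\alpha)}{\prod_{\gamma\in C}\zeta(s+\gamma)}=\sum_{n=1}^\infty\frac{a(n)}{n^s},\qquad
G(s)=\frac{\prod_{\beta\in B}\zeta(s+\beta)}{\prod_{\delta\in D}\zeta(s+\delta)}=\sum_{n=1}^\infty\frac{b(n)}{n^s}.$$
We compare two conjectures. One concerns the average of $F(\frac12+it)G(\frac12-it)$, and the other concerns the correlations $\sum_n a(n)b(n+h)$. Conrey and Keating [CK3] showed that they have a common consequence. Our aim is to derive each from the other. \emph{The Riemann Hypothesis for $\zeta$ (RH) is assumed throughout.}

Fix $k\ge1$, $0\le\rho<1/4$ and $1/2\le\theta<1$. Unless we say otherwise, each of the four sets has at most $k$ elements. We write $A_w=\{\alpha+w:\alpha\in A\}$, $A^-=\{-\alpha:\alpha\in A\}$ and $S_w=(A_w,B_w,C_w,D_w)$. The letter $\psi$ denotes any smooth function of compact support in $(0,\infty)$.

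The series $\mathcal B_{A,B,C,D}=\sum_n a(n)b(n)/n$ is continued in the shifts by the factorization
\begin{equation}\label{B}
\mathcal B_{A,B,C,D}=\frac{\prod_{\alpha,\beta}\zeta(1+\alpha+\beta)\prod_{\gamma,\delta}\zeta(1+\gamma+\delta)}
{\prod_{\alpha,\delta}\zeta(1+\alpha+\delta)\prod_{\beta,\gamma}\zeta(1+\beta+\gamma)}\,\mathcal A_{A,B,C,D}.
\end{equation}
The Euler product $\mathcal A$ converges absolutely and is bounded when all real parts are at least $-1/4+\e$. Let $\chi(s)=\zeta(s)/\zeta(1-s)$. With $w_j=s_j-\frac12$, the $\ell$-swap terms are
\begin{multline*}
P_\ell(s_1,s_2)=\sum_{\substack{U\subset A,\ V\subset B\\ |U|=|V|=\ell}}\ \prod_{\alpha\in U}\chi(s_1+\alpha)\prod_{\beta\in V}\chi(s_2+\beta)\\
\times\mathcal B_{(A-U)_{w_1}+(V_{w_2})^-,\,(B-V)_{w_2}+(U_{w_1})^-,\,C_{w_1},\,D_{w_2}}.
\end{multline*}
The last factor depends on $s_1,s_2$ only through $s_1+s_2$. Put $P=\sum_\ell P_\ell$, write $FG$ for $F(s_1)G(s_2)$, and let
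$$\Delta_S(T;\psi)=\int_0^\infty\psi\Big(\frac tT\Big)(FG-P)(\tfrac12+it,\tfrac12-it)\,dt.$$

\begin{conjecture}[ratios, with exponent $\theta$]
Let $\e>0$, let $\sigma>0$ be sufficiently small, and let $\xi>0$. Then $\Delta_S(T;\psi)\ll T^{\theta+\e}$, uniformly when the elements of $A,B$ have real parts in $[-\sigma,\rho+2\sigma]$, those of $C,D$ have real parts in $[\sigma/2,\rho+2\sigma]$, and all imaginary parts are $O(T^{1-\xi})$.
\end{conjecture}

The exponent proposed in [CFZ] and [CS] is $\theta=1/2$, while [CK3] asks for some $\theta<1$. We keep the factors $\chi$, since they cannot be replaced by powers of $t/2\pi$ when the shifts are large.

To describe the correlations, let $F_\alpha(s)=F(s)/\zeta(s+\alpha)=\sum_n a_\alpha(n)n^{-s}$ for $\alpha\in A$, and put
\begin{equation}\label{c}
c_\alpha(q)=F_\alpha(1-\alpha)\prod_{p^J\|q}\frac{\sum_{j\ge J}a_\alpha(p^j)p^{j(\alpha-1)}}{\sum_{j\ge0}a_\alpha(p^j)p^{j(\alpha-1)}}.
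\end{equation}
Define $G_\beta$, $b_\beta$ and $c_\beta(q)$ from $G$ in the same way. The density predicted by the $\delta$-method (see [CK3, \S\S3--4]) is
$$\mm(x,h)=\sum_{\alpha\in A,\ \beta\in B}\frac{\SSS_{\alpha\beta}(h)}{x^{\alpha}(x+h)^{\beta}},\qquad
\SSS_{\alpha\beta}(h)=\sum_{q=1}^\infty r_q(h)c_\alpha(q)c_\beta(q),$$
where $r_q(h)$ is Ramanujan's sum. Repeated shifts are handled by continuity. For $h\ge1$ let
$$E(X,h)=\max_{X\le X'\le2X}\Big|\sum_{X<n\le X'}a(n)b(n+h)-\int_X^{X'}\mm(x,h)\,dx\Big|.$$
We call $S$ \emph{$X$-admissible} if each shift $z$ satisfies
$$-\frac L{\log X}\le\Re z\le\rho+\frac L{\log X},\qquad|\Im z|\le LX^{1-\xi}.$$
A statement about admissible $S$ is meant to hold uniformly in $S$, for every fixed $L\ge1$ and $0<\xi\le1/4$.

\begin{conjecture}[correlations, with exponent $\theta$]
For $X$-admissible $S$ and $1\le H\le X^{1-\xi}$,
$$\sum_{1\le h\le H}E(X,h)^2\ll HX^{2\theta+\e}.$$
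\end{conjecture}

The common consequence found in [CK3] is a formula for
$$\mathcal M(T;X)=\int_0^\infty\psi\Big(\frac tT\Big)\sum_{m\le X}\frac{a(m)}{m^{1/2+it}}\sum_{n\le X}\frac{b(n)}{n^{1/2-it}}\,dt.$$
We write its main term as
\begin{gather*}
\mathcal M^*(T;X)=\frac1{2\pi i}\int_{(c)}Q(w)X^we^{w^2/Y^2}\frac{dw}w,\\
Q(w)=\int_0^\infty\psi\Big(\frac tT\Big)(P_0+P_1)\Big(\frac{1+w}2+it,\frac{1+w}2-it\Big)dt,
\end{gather*}
where $0<c<\frac12-2\rho$ and $Y=T/\log T$. The Gaussian factor makes Perron's integral converge absolutely.

\begin{theorem}
The following statements are equivalent. In each, the exponents may depend on $L$ and $\xi$ but not on $\psi$.
\begin{enumerate}
\item[(a)] There is an $\eta>0$ such that $E(X,h)\ll X^{1-\eta}$ for $X$-admissible $S$ and $1\le h\le X^\eta$.
\item[(b)] There are $\eta>0$ and $\lambda>1$ such that $\mathcal M(T;X)=\mathcal M^*(T;X)+O(T^{1-\eta})$ for $T$-admissible $S$ and $T^{1/2}\le X\le T^\lambda$.
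\item[(c)] There are $\sigma\in(0,\frac14-\rho)$ and $\eta>0$ such that $\Delta_{S_\sigma}(T;\psi)\ll T^{1-2\sigma-\eta}$ for $T$-admissible $S$.
\end{enumerate}
When they hold, every $\sigma\in(0,\frac14-\rho)$ may be taken in {\rm(c)}.
\end{theorem}

Statement (a) is a uniform version of the correlation conjecture of [CK2] and [CK3], and (b) is the conclusion of [CK3, Theorem 2]. For imaginary shifts the one-swap terms of $S_\sigma$ have size $T^{1-2\sigma}$, so (c) asks just enough to make those terms visible. Conjecture 1 with any $\theta<1$ implies (c), on taking $\sigma$ small.

Our main result is that the passage from ratios to correlations loses nothing in the exponent and covers all $h\le X^{1-\xi}$.

\begin{theorem}
Conjecture 1, for sets of at most $k+1$ elements, implies Conjecture 2 with the same $\theta$. If $k\ge2$, Conjecture 2 in turn implies that no Dirichlet $L$-function vanishes in $\Re s>\theta$.
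\end{theorem}

We shall see that Conjecture 2 is false for $\theta<1/2$ when $k\ge2$. In this sense the case $\theta=1/2$ is best possible.

\begin{corollary}
Assume Conjecture 1 with $\theta=1/2$ for sets of at most three elements. Then the Riemann Hypothesis holds for all Dirichlet $L$-functions. Moreover, uniformly for $1\le h\le X$,
\begin{gather*}
\sum_{n\le X}\Lambda(n)\Lambda(n+h)=X\sum_{q=1}^\infty\frac{\mu(q)^2r_q(h)}{\phi(q)^2}+O(h^{1/2}X^{1/2+\e}),\\
\sum_{n\le X}\mu(n)\mu(n+h)\ll h^{1/2}X^{1/2+\e}.
\end{gather*}
\end{corollary}

Thus the Generalized Riemann Hypothesis, which is assumed in [CK3], follows from RH and the ratios conjecture for $\zeta$ alone. In the other direction we have the following.

\begin{theorem}
Assume Conjecture 2.
\begin{enumerate}
\item[(i)] For $T$-admissible $S$ and $T^{1/2}\le X\le T^2$,
$$\mathcal M(T;X)=\mathcal M^*(T;X)+O(T^{1/2+\e}+X^{\theta+\e}).$$
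\item[(ii)] Let $|A|=|B|=k_0<2/\theta$ and $0<\sigma<1/4$. If the shifts in $S$ have real parts $O(1/\log T)$ and imaginary parts $O(\log T)$, then
$$\Delta_{(A,B,C_\sigma,D_\sigma)}(T;\psi)\ll T^{1-(2/\theta-k_0)\sigma+\e}.$$
\end{enumerate}
\end{theorem}

So either conjecture gives (b) for every $\lambda<1/\theta$. For $\theta=1/2$ this is the whole range $\lambda<2$, beyond which two-swap terms are expected [CK1]. For $\theta<2/3$, part (ii) derives the two- and three-swap terms from ordinary correlations, with any number of factors in the denominator.

Two natural statements remain unproved. We obtain $E(X,h)\ll X^{\theta+\e}$ only in mean square, and lose $h^{1/2}$ for an individual $h$. Also, (ii) does not reach $k_0\ge4$, where one meets Dirichlet polynomials of length $T^2$ or more.

The closest earlier results concern prime pairs with $h$ fixed. After a heuristic inversion by Keating and Smith [KS], Lee [L] deduced the Hardy--Littlewood asymptotic from the two-over-two ratios conjecture, without RH. Gou, Wang and Xu [GWX] obtained the error $O_h(X^{\theta+\e})$ on RH, and treated M\"obius correlations under a separate hypothesis. We use Mellin inversion as these authors do, and remove smoothing by large shifts as in [GWX]. The uniformity in $h$ comes from two further devices. An extra pair of ratios supplies the oscillation of the kernel that detects $h$, and the height $T$ is chosen so that only the one-swap terms resonate with it.

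For Theorem 3(i) we use the method of Goldston and Gonek [GG]. When $C=D=\emptyset$, Hamieh and Ng [HN] proved a smoothed formula of this kind from an additive divisor conjecture, and Ng [N] derived the sixth moment from such a conjecture. Part (ii) combines functional equations with convexity, an idea familiar from [DGH]. For two-over-two ratios on RH alone, see Ye [Y]. That information about $\zeta$ can control the zeros of Dirichlet $L$-functions goes back to Linnik and Sprind\v zuk; see [B].

\section{Conventions and the basic identity}

We take $X$ and $T$ large, and call a quantity \emph{negligible} if it is $O_M(T^{-M})$ for every $M$. The number $\sigma\in(0,\frac14-\rho)$ is fixed, and $\e$ may change from line to line. By RH, for $\Re s\ge\frac12+\e$ we have
$$1/\zeta(s)\ll(2+|s|)^\e,\qquad\zeta(s)\ll(2+|s|)^\e+|s-1|^{-1};$$
see [T, \S14.2]. For bounded real $c$ and $\tau\ge1$, Stirling's formula gives
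\begin{equation}\label{stirling}
\chi(c+i\tau)=\overline{\chi(c-i\tau)}=\Big(\frac\tau{2\pi}\Big)^{1/2-c-i\tau}e^{i\tau+i\pi/4}\big(1+O(\tau^{-1})\big),
\end{equation}
and the $j$th derivative of the error term is $O(\tau^{-1-j})$.

\subsection{Repeated shifts}\label{sep}
Let $s=\frac12+it$. By the functional equation and the definition of $P$, both
\begin{equation}\label{sym}
\frac{F(s)G(1-s)}{\prod_{\beta\in B}\chi(1-s+\beta)}\qquad\text{and}\qquad\frac{P(s,1-s)}{\prod_{\beta\in B}\chi(1-s+\beta)}
\end{equation}
are symmetric functions of the elements of $A+B^-$. Indeed, the second is the sum of
$$\prod_{z\in I}\chi(s+z)\,\mathcal B_{A+B^--I,\,I^-,\,C,\,D}$$
over the subsets $I\subset A+B^-$ with $|I|=|B|$. A symmetric function with at most simple poles where two variables coincide is holomorphic there, because its product with the Vandermonde determinant is antisymmetric. So these poles of $P$ are removable. In the same way $\mm$ and each $P_\ell$ are holomorphic where two elements of $A$, or of $B$, coincide.

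Call an $X$-admissible $S$ \emph{separated} if any two elements of $A$, and any two of $B$, differ by at least $1/\log X$. Given any admissible $S$, add $jz$ to the $j$th elements of $A$ and $B$. The result is separated unless $z$ lies in one of at most $k^2$ discs of radius $1/\log X$. Some circle $|z|=O(1/\log X)$ avoids these discs. All the quantities to be bounded are subharmonic in $z$. It therefore suffices to prove our estimates for separated $S$, with a larger $L$.

For separated $S$, \eqref{c} and the bound $|r_q(h)|\le(q,h)$ give
\begin{equation}\label{triv}
a(n),b(n)\ll n^\e,\qquad c_\alpha(q)\ll X^\e q^{\Re\alpha-1+\e},\qquad\SSS_{\alpha\beta}(h)\ll|Xh|^\e.
\end{equation}

\subsection{Test functions}\label{BS}
The remainder $\Delta_S(T;\psi)$ is a continuous linear functional on the Fr\'echet space of smooth $\psi$ supported in a given compact interval. Suppose that a bound for it holds for each $\psi$, uniformly in $S$ and $T$. By the Banach--Steinhaus theorem, the implied constant is then $O(\|\psi\|_{C^{M_0}})$ for some $M_0$.

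\subsection{The identity}
Let $K$ be smooth on $(0,\infty)^2$ and supported in $\frac12\le x/y\le2$. Suppose that each $(x\partial_x)^i(y\partial_y)^jK$ is $O_K(x^{-1}(1+x)^{-M})$ for every $M$. Put
$$\widetilde K(s_1,s_2)=\iint K(x,y)x^{s_1-1}y^{s_2-1}\,dx\,dy.$$
We call $K$ a \emph{kernel of height $T$} if there is a constant $c>0$ such that, for $\frac12+\sigma\le\Re s_j\le2$,
$$\widetilde K(s_1,s_2)\ll\begin{cases}T^{O(1)}&\text{if }\Im s_1,\,-\Im s_2\in[cT,T/c],\\ (T+|s_1|+|s_2|)^{-M}&\text{otherwise, for every }M.\end{cases}$$
Write
$$\langle K,f\rangle=\frac1{(2\pi i)^2}\int_{(\frac12+\sigma)}\int_{(\frac12+\sigma)}\widetilde K(s_1,s_2)f(s_1,s_2)\,ds_1\,ds_2.$$

\begin{theorem}
Let $S$ be $T$-admissible and separated, and let $K$ be a kernel of height $T$. Then, up to negligible errors,
\begin{align}
\sum_{m,n}a(m)b(n)K(m,n)&=\langle K,FG\rangle,\label{id1}\\
\sum_na(n)b(n)K(n,n)+\sum_{h\ne0}\int K(x,x+h)\mm(x,h)\,dx&=\langle K,P_0+P_1\rangle.\label{id2}
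\end{align}
\end{theorem}

The proof is in Sections 5 and 6. Subtracting \eqref{id2} from \eqref{id1} relates the errors in the two conjectures. We use this with one kernel in each direction.

\section{Starting from the ratios conjecture}

Let $S$ be $X$-admissible and separated, and let $1\le H\le X^{1-\xi}$. Fix a small $\kappa>0$, and let
$$X^{1+\kappa}\le T\le X^2,\qquad N=HT/X,\qquad N\le u\le2N.$$
Thus $HX^\kappa\le N\le T^{1-\xi/2}$. Fix a smooth $W\ge0$ which is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$.

\subsection{The kernel}
Put
\begin{gather*}
K_u(x,y)=W\Big(\frac xX\Big)W\Big(\frac{y-x}H\Big)(y-x)^{iu},\\
\Theta_u(t)=T^{-\sigma}\chi\big(\tfrac{1-\sigma}2+i(t+u)\big)\chi\big(\tfrac{1-\sigma}2-it\big),
\end{gather*}
and use the coordinates $\Im s_1=t+v$, $\Im s_2=-t-u$. By \eqref{stirling}, for $t\asymp T$,
\begin{equation}\label{theta}
\Theta_u(t)=e^{i(t\log t-(t+u)\log(t+u))}\,\Theta_u^*(t/T),
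\end{equation}
where $\Theta_u^*$, its reciprocal and their derivatives are $O(1)$.

\begin{lemma}
$K_u$ is a kernel of height $T$. On $\Re s_1=\Re s_2=\frac12+\sigma$,
$$\widetilde K_u(s_1,s_2)=X^{2\sigma}HN^{-1/2}\,\Theta_u(t)\psi_{u,v}(t/T)+O\big((T+|t|+|v|)^{-M}\big),$$
where $\psi_{u,v}$ is supported in $[\frac1{20},40]$ and $\psi_{u,v}^{(j)}\ll_{j,M}(1+|v|)^{-M}$ for all $j,M\ge0$.
\end{lemma}

\begin{proof}
Substituting $y=x(1+rH/X)$ and rescaling $x$, we find
$$\widetilde K_u(s_1,s_2)=X^{s_1+s_2-1}H^{1+iu}\int\Phi(r)e^{if(r)}\,dr,$$
where
\begin{align*}
\Phi(r)&=(1+rH/X)^{\Re s_2-1}\int W(x)W(xr)x^{\Re(s_1+s_2)-1+iv}\,dx,\\
f(r)&=u\log r-(t+u)\log(1+rH/X).
\end{align*}
The function $\Phi$ is supported in $[\frac16,6]$, and it and its derivatives are $O((1+|v|)^{-M})$. Also
$$f'(r)=\frac{u-rNt/T}{r(1+rH/X)}.$$
If $t/T\notin[\frac1{12},24]$, then $|f'|\asymp N(1+|t|/T)$ and the higher derivatives are $O(|f'|)$. Since $N\ge T^{\kappa/2}$, integration by parts gives $\widetilde K_u\ll(T+|t|+|v|)^{-M}$. Together with the decay in $v$, this proves the first assertion.

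Now let $t/T\in[\frac1{20},40]$. The stationary point is $r_0=uT/(Nt)$, and
$$f(r_0)=u\log(uT/N)+t\log t-(t+u)\log(t+u).$$
With $\omega=u/(t+u)=o(1)$ we have
$$u^{-1}\big(f(r_0y)-f(r_0)\big)=\log y-\omega^{-1}\log(1+\omega(y-1)).$$
The right side is smooth in $(y,\omega)$ up to $\omega=0$. Its $y$-derivative is
$$\frac{(1-\omega)(1-y)}{y(1+\omega(y-1))}.$$
It therefore equals $-\tau^2$, where $\tau(y,\omega)$ is smooth and $\partial\tau/\partial y>0$. Hence
$$\int\Phi(r)e^{if(r)}\,dr=e^{if(r_0)}\int\Phi_1(\tau,t/T)e^{-iu\tau^2}\,d\tau,$$
where $\Phi_1$ has bounded support in $\tau$ and all its derivatives are $O((1+|v|)^{-M})$. By the second derivative test, the last integral and its derivatives in $t/T$ are $O(N^{-1/2}(1+|v|)^{-M})$. To finish, compare $f(r_0)$ with \eqref{theta}, and insert a cutoff in $t/T$ which equals $1$ on $[\frac1{12},24]$.
\end{proof}

\subsection{The choice of height}
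From now on $\Re s_1=\Re s_2=\frac12+\sigma$.

\begin{lemma}
There is a $\nu_0=\nu_0(k,\xi)$ with the following property. For $\kappa\le1/\nu_0$ and each $S$ and $H$, one can choose $T=X^{1+\nu\kappa}$ with $1\le\nu\le\nu_0$ so that
$$\int\psi_{u,v}(t/T)\Theta_u(t)P_\ell(s_1,s_2)\,dt$$
is negligible for all $\ell\ne1$, $N\le u\le2N$ and $|v|\le X^{\kappa/2}$.
\end{lemma}

\begin{proof}
Consider the term $U,V$. Its factor $\mathcal B$ is independent of $t$ and is $O(T^{O(1)})$. By \eqref{stirling} the integrand is $e^{i\vartheta(t)}$ times an amplitude with $j$th derivative $O_j(T^{O(1)-j})$, where
$$\vartheta'(t)=\log\frac t{t+u}-\sum_{\alpha\in U}\log(t+v+\Im\alpha)+\sum_{\beta\in V}\log(t+u-\Im\beta).$$
Let $J=\lceil1/\xi\rceil$ and $jp_j=\sum_{\alpha\in U}(-\Im\alpha)^j-\sum_{\beta\in V}(\Im\beta)^j$. Taylor expansion gives
\begin{equation}\label{phase}
t\vartheta'(t)=(\ell-1)u+\sum_{j=1}^Jp_jt^{1-j}+o(N).
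\end{equation}
Likewise $t^j\vartheta^{(j)}(t)\ll_jN^*$ for $j\ge1$, where $N^*$ is the largest of
\begin{equation}\label{list}
N=HT/X,\quad|p_1|,\quad|p_2|T^{-1},\quad\dots,\quad|p_J|T^{1-J}.
\end{equation}
These are monomials in $T$ of distinct degrees. So the ratio of two nonzero ones lies in $(X^{-\kappa/2},X^{\kappa/2})$ for at most one integer $\nu$.

Take $\nu_0=4^k(J+1)^2+1$. Then there is a $\nu$ such that, for every $U,V$, one of the numbers \eqref{list} exceeds the others by a factor at least $X^{\kappa/2}$. Since $\ell\ne1$, \eqref{phase} gives $|t\vartheta'(t)|\asymp N^*\ge X^\kappa$. Repeated integration by parts completes the proof.
\end{proof}

\subsection{The mean square}
Let
$$\mathcal J=\int\psi_{u,v}(t/T)\Theta_u(t)(FG-P)(s_1,s_2)\,dt.$$

\begin{lemma}
Let $\mathcal E\ge X^{1/2}$. Suppose that $\mathcal J\ll X^{-2\sigma}\mathcal E(1+|v|)^{-2}$ for all separated $X$-admissible $S$, all $T=X^{1+\nu\kappa}$ with $1\le\nu\le\nu_0$, and all $u,v$ as in Lemma 2. Then
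$$\sum_{H\le h\le2H}E(X,h)^2\ll H\mathcal E^2X^\e.$$
\end{lemma}

\begin{proof}
Put
$$E_y(h)=\sum_na(n)b(n+h)W\Big(\frac nX\Big)n^{-iy}-\int\mm(x,h)W\Big(\frac xX\Big)x^{-iy}\,dx.$$
Choose $T$ by Lemma 2. By Theorem 4, up to a negligible error,
$$\sum_hW(h/H)E_0(h)h^{iu}=\langle K_u,FG-P_0-P_1\rangle.$$
Insert Lemma 1. The range $|v|>X^{\kappa/2}$ is negligible, and in the remaining range Lemma 2 lets us replace $P_0+P_1$ by $P$. So the sum is $\ll HN^{-1/2}\mathcal E\le H^{1/2}\mathcal E$ for every $u\in[N,2N]$. The mean value theorem for Dirichlet polynomials states that
$$\int_N^{2N}\Big|\sum_{h\le3H}z_hh^{iu}\Big|^2du=(N+O(H))\sum_{h\le3H}|z_h|^2.$$
As $H=o(N)$, we obtain the case $y=0$ of
\begin{equation}\label{smooth}
\sum_{H\le h\le2H}|E_y(h)|^2\ll H\mathcal E^2\qquad(|y|\le X^{2/3}).
\end{equation}
The general case follows on replacing $A,C$ by $A_{iy},C_{iy}$. This preserves admissibility and separation, and does not change the numbers \eqref{c}.

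Now convolve the indicator function of $(\log X,\log X']$ with a smooth bump of width $X^{-1/2}$ and mass $1$. The Fourier transform of the result is $\ll(1+|y|)^{-1}(1+|y|X^{-1/2})^{-M}$, uniformly in $X'$. The smoothing affects only points within $O(X^{1/2})$ of $X$ or $X'$. By Fourier inversion and \eqref{triv},
$$E(X,h)\ll\int_{|y|\le X^{2/3}}\frac{|E_y(h)|}{1+|y|}\,dy+X^{1/2+\e}.$$
The lemma follows from \eqref{smooth} and Minkowski's inequality.
\end{proof}

\subsection{Proof that (c) implies (a)}
The quadruple $S'=(A_{iv},B_{-iu},C_{iv},D_{-iu})$ is $T$-admissible, with parameters independent of $\kappa$. Moreover $\mathcal J$ is $\Delta_{S'_\sigma}$ evaluated at the test function $\psi_{u,v}(x)\Theta_u(Tx)$. By \eqref{theta}, the $C^{M_0}$ norm of this function is $O(N^{M_0}(1+|v|)^{-2})$. So (c) and \S\ref{BS} give
$$\mathcal J\ll N^{M_0}T^{1-2\sigma-\eta}(1+|v|)^{-2},$$
where $\eta\le1/2$ and $M_0$ do not depend on $\kappa$. If $H\le X^\kappa$, then $N\le X^{(\nu_0+1)\kappa}$ and $T\le X^{1+\nu_0\kappa}$. For small $\kappa$, Lemma 3 therefore applies with $\mathcal E=X^{1-\eta/2}$. It gives $E(X,h)\ll X^{1-\eta/4}$ for $h\le X^\kappa$. \qed

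\subsection{Proof of Theorem 2}
We avoid the loss of $N^{M_0}$ by making $\Theta_u$ part of the ratio. Let $\alpha_0=-\sigma/2+iu$ and $\beta_0=-\sigma/2$. For $s=\frac12+it$,
$$T^\sigma\Theta_u(t)=\frac{\zeta(s+\alpha_0)\,\zeta(1-s+\beta_0)}{\zeta(s-\beta_0)\,\zeta(1-s-\alpha_0)}.$$
Thus $T^\sigma\Theta_u(t)F(s_1)G(s_2)$ is the ratio attached to
$$S^*=\big(A_{\sigma+iv}+\{\alpha_0\},\ B_{\sigma-iu}+\{\beta_0\},\ C_{\sigma+iv}+\{-\beta_0\},\ D_{\sigma-iu}+\{-\alpha_0\}\big).$$
This quadruple lies in the range of Conjecture 1.

Consider its main terms. None of the numerator factors in \eqref{B} is at a pole, because $S$ is separated and the translated shifts have real parts at least $\sigma-o(1)$. A term with $\alpha_0\notin U$ contains the factor $1/\zeta(1+\alpha_0-\alpha_0)$, and so vanishes. The same is true if $\beta_0\notin V$. In the remaining terms the swapped shifts $-\beta_0$ and $-\alpha_0$ cancel their copies in the denominator sets. These terms therefore add up to $T^\sigma\Theta_u(t)P(s_1,s_2)$. Hence, by Conjecture 1 and \S\ref{BS},
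$$\mathcal J=T^{-\sigma}\Delta_{S^*}(T;\psi_{u,v})\ll T^{\theta+\e}(1+|v|)^{-2}.$$
Take $\sigma$ and $\nu_0\kappa$ at most $\e$. Then Lemma 3 applies with $\mathcal E=X^{\theta+5\e}$. Summing over dyadic ranges of $h$ gives Conjecture 2.

For the second assertion take $S=(\emptyset,\{0,0\},\{0\},\emptyset)$. Then $a=\mu$, $b$ is the divisor function $d$, and $\mm=0$. Fix a reduced fraction $l/q$ and write $e(x)=e^{2\pi ix}$. The hyperbola method gives the classical estimate
\begin{equation}\label{hyp}
\sum_{n\le x}d(n)e(-ln/q)=\frac1q\int_0^x(\log y+C_q)\,dy+O_q(x^{1/2})
\end{equation}
with a real constant $C_q$. Let $H=X^{1-\e}$. By Conjecture 2 and Cauchy's inequality,
$$\sum_{X<n\le X'}\mu(n)e\Big(\frac{ln}q\Big)\sum_hW\Big(\frac hH\Big)d(n+h)e\Big(-\frac{l(n+h)}q\Big)\ll HX^{\theta+\e}.$$
By \eqref{hyp} the inner sum is
$$\frac Hq\int W(y)\big(\log(n+yH)+C_q\big)\,dy+O_q(X^{1/2}).$$
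The main term here is increasing in $n$ and is $\gg_q H$. Partial summation gives
$$\sum_{X<n\le X'}\mu(n)e(ln/q)\ll_qX^{\theta+\e}+X^{1/2+\e}.$$
Every Dirichlet character is a linear combination of functions $e(ln/q)$. So the Dirichlet series for the reciprocal of its $L$-function converges in $\Re s>\theta$. \qed

\smallskip
When $q=1$, Voronoi's error term $O(x^{1/3+\e})$ may be used in \eqref{hyp}. Conjecture 2 with an exponent below $1/2$ would then imply that $\zeta$ has no zeros on the critical line. This proves the optimality claimed in the introduction.

\subsection{Proof of the Corollary}
The first assertion is contained in Theorem 2. For $\mu$ take $A=B=\emptyset$ and $C=D=\{0\}$. For $\Lambda$ take $S=(\{\alpha\},\{\beta\},\{0\},\{0\})$. Then $\partial_\alpha a(n)=-\Lambda(n)$ at $\alpha=0$, and
$$c_\alpha(q)=\frac{\mu(q)}{\zeta(1-\alpha)\prod_{p\mid q}(p^{1-\alpha}-1)}=-\alpha\frac{\mu(q)}{\phi(q)}+O_q(|\alpha|^2).$$
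So $\partial_\alpha\partial_\beta\mm$ at the origin is the singular series. On a dyadic interval $(X_1,2X_1]$ with $h\le X_1^{1-\xi}$, Theorem 2 gives $E(X_1,h)\ll h^{1/2}X_1^{1/2+\e}$. We differentiate by Cauchy's formula on $|\alpha|=|\beta|=1/\log X_1$. The smaller $n$ contribute $O(h^{1/(1-\xi)}X^\e)$, which is acceptable when $\xi$ is small. \qed

\section{Starting from coefficient correlations}

In this section $S$ is $T$-admissible and separated. Put
\begin{gather*}
R(w)=\int_0^\infty\psi\Big(\frac tT\Big)F\Big(\frac{1+w}2+it\Big)G\Big(\frac{1+w}2-it\Big)dt,\\
\mathcal D(X)=\frac1{2\pi i}\int_{(2\sigma)}\big(R(w)-Q(w)\big)X^we^{w^2/Y^2}\frac{dw}w\qquad(X>0).
\end{gather*}
On any fixed closed substrip of $0<\Re w<\frac12-2\rho$, both $R$ and $Q$ are holomorphic and $O(T^{1+\e}(1+|w|)^\e)$. This follows from RH, \eqref{B}, and the bound $\chi(s)\ll1$ for $\frac12\le\Re s\le\frac34$. Hence
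\begin{equation}\label{Dtriv}
\mathcal D(X)\ll_cT^{1+\e}X^c\qquad(0<c<\tfrac12-2\rho).
\end{equation}

\subsection{Smoothing}
Let
\begin{gather*}
\Psi(r)=\int_0^\infty\psi(t/T)r^{-it}\,dt\ll T(1+T|\log r|)^{-M},\\
\Upsilon(x)=\frac1{2\pi i}\int_{(1)}x^{-w}e^{w^2/Y^2}\frac{dw}w=\frac1{\sqrt\pi}\int_{\frac12Y\log x}^\infty e^{-y^2}\,dy.
\end{gather*}
Let $W_0$ be smooth, supported in $[\frac12,2]$ and equal to $1$ near $1$. For $0<X\le T^2$ put
$$K(x,y)=(xy)^{-1/2}\,\Upsilon(\sqrt{xy}/X)\,\Psi(x/y)W_0(x/y).$$
With $w=s_1+s_2-1$,
$$\widetilde K(s_1,s_2)=\frac{X^we^{w^2/Y^2}}w\int_0^\infty\Psi(r)W_0(r)r^{(s_1-s_2)/2}\,\frac{dr}r.$$
As a function of $t=\Im(s_1-s_2)/2$, the integral is the convolution of $\psi(t/T)$ with a rapidly decreasing function. So $K$ is a kernel of height $T$. When $\Re s_1=\Re s_2$ the integral is $2\pi\psi(t/T)+O((T+|t|)^{-M})$, because $\Psi(1-W_0)$ and its derivatives are negligible. Therefore, up to a negligible error,
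\begin{equation}\label{DK}
\mathcal D(X)=\langle K,FG-P_0-P_1\rangle=\sum_{m,n}a(m)b(n)K(m,n)-\mathcal M^*(T;X).
\end{equation}

The last sum and $\mathcal M(T;X)$ differ appreciably only in the terms with $m,n=X(1+O(T^{\e-1}))$. There are $O(T^{2\e}(1+X/T)^2)$ such terms, each of size $O(T^{1+\e}/X)$. Thus
\begin{equation}\label{sharp}
\mathcal M(T;X)-\mathcal M^*(T;X)=\mathcal D(X)+O\big(T^\e(T/X+X/T)\big)\qquad(1\le X\le T^2).
\end{equation}

\subsection{The off-diagonal terms}
By \eqref{DK} and Theorem 4, up to a negligible error,
$$\mathcal D(X)=\sum_{h\ne0}\Big(\sum_na(n)b(n+h)K(n,n+h)-\int K(x,x+h)\mm(x,h)\,dx\Big).$$
Suppose that $h>0$, so that $x\ge h$ on the support of $K$. The range $x>2X$ is negligible. Split the rest into dyadic intervals $(X_1,2X_1]$. Since $\Upsilon$ is monotone, the supremum and the total variation of $x\mapsto K(x,x+h)$ on such an interval are
$$\ll\frac T{X_1}\Big(1+\frac{Th}{X_1}\Big)^{-M}.$$
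So the terms with $h>H_1=X_1T^{\e-1}$ are negligible. Negative $h$ are treated by interchanging $(A,C)$ and $(B,D)$; write $E'$ for the resulting error. Partial summation gives
\begin{equation}\label{off}
\mathcal D(X)\ll T^{2\e}\max_{T^{1-\e}\le X_1\le2X}\frac1{H_1}\sum_{1\le h\le H_1}\big(E(X_1,h)+E'(X_1,h)\big)+T^{-M}.
\end{equation}
For small $\e$, the quadruple $S$ is $X_1$-admissible throughout this range.

There are three consequences. First, with no conjecture assumed, $\mathcal D(X)$ is negligible for $X\le T^{1-\e}$, for every $\e>0$.

Second, assume (a), and let $X\le T^\lambda$ with $\lambda$ close to $1$. Then $H_1\le X_1^\eta$, and \eqref{off} gives $\mathcal D(X)\ll T^{1-\eta/2}$. By \eqref{sharp}, (a) implies (b).

Third, Conjecture 2 and Cauchy's inequality give
\begin{equation}\label{Dtheta}
\mathcal D(X)\ll X^\theta T^\e\qquad(1\le X\le T^2),
\end{equation}
since $H_1\le X_1^{2/3}$. With \eqref{sharp} this proves Theorem 3(i).

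\subsection{Proof that (b) implies (c)}
Let $\sigma\in(0,\frac14-\rho)$ be arbitrary. By Mellin inversion,
$$\big(R(2\sigma)-Q(2\sigma)\big)e^{4\sigma^2/Y^2}=2\sigma\int_0^\infty\mathcal D(X)X^{-2\sigma-1}\,dX.$$
The range $X\le T^{1-\e}$ is negligible. For $X<T^{-M}$ with $M$ large this follows from \eqref{Dtriv} with $c>2\sigma$, and for the other $X$ it follows from \eqref{off}. By \eqref{Dtriv} with small $c$, the range $X>T^\lambda$ contributes $O(T^{1-2\lambda\sigma+\e})$. By \eqref{B}, \eqref{stirling} and RH, the terms with $\ell\ge2$ contribute $O(T^{1-4\sigma+\e})$ to $\Delta_{S_\sigma}$. So for $1<\lambda\le2$,
\begin{equation}\label{back}
\Delta_{S_\sigma}(T;\psi)\ll\int_{T^{1-\e}}^{T^\lambda}|\mathcal D(X)|X^{-2\sigma-1}\,dX+T^{1-2\lambda\sigma+\e}.
\end{equation}
In (b) we may suppose that $\eta\le1/4$ and $\lambda\le3/2$. Then \eqref{sharp} gives $\mathcal D(X)\ll T^{1-\eta}$ in \eqref{back}, and (c) follows. This completes the proof of Theorem 1. \qed

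\subsection{The critical line}
We now prove Theorem 3(ii), for which we may take $\rho=0$. Using \eqref{Dtheta} in \eqref{back} with $\lambda=1/\theta$, and noting that $2\sigma<\theta$, we obtain
\begin{equation}\label{right}
\Delta_{S_\sigma}(T;\psi)\ll\|\psi\|_{C^{M_0}}T^{1-2\sigma/\theta+\e}.
\end{equation}
By \S\S\ref{sep} and \ref{BS}, this holds for all $T$-admissible $S$ and all $\psi$ supported in a fixed interval.

Consider the holomorphic function
$$f(w)=\Delta_{(A_w,B_w,C_\sigma,D_\sigma)}(T;\psi)\qquad(|\Re w|\le\sigma,\ |\Im w|\le\log T).$$
On the side $\Re w=\sigma$ it is bounded by \eqref{right}. By the symmetry of \eqref{sym}, $f(w)$ is also the remainder for the quadruple $((B_w)^-,(A_w)^-,C_\sigma,D_\sigma)$ and the weight
$$\psi(t/T)\prod_{\alpha\in A}\chi(\tfrac12+it+\alpha+w)\prod_{\beta\in B}\chi(\tfrac12-it+\beta+w).$$
On the side $\Re w=-\sigma$, \eqref{right} applies to this quadruple. Since $|A|=|B|$, \eqref{stirling} shows that the weight, as a function of $t/T$, has $C^{M_0}$ norm $O(T^{2k_0\sigma+\e})$. Thus on both vertical sides
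$$f(w)T^{k_0w}e^{w^2}\ll T^{1-(2/\theta-k_0)\sigma+\e}.$$
On the horizontal sides $f(w)\ll T^{O(1)}$, as one sees by separating the elements of $A_w+(B_w)^-$ as in \S\ref{sep}. The factor $e^{w^2}$ is negligible there. The maximum principle at $w=0$ gives the result. \qed

\section{Proof of Theorem 4}

By Mellin inversion, the left side of \eqref{id1} is $(2\pi i)^{-2}$ times the integral of $\widetilde KFG$ over $\Re s_1=\Re s_2=2$. Move both lines to $\frac12+\sigma$. By RH the only poles crossed are $s_1=1-\alpha$ and $s_2=1-\beta$. Their heights are $O(T^{1-\xi})$, so their contributions are negligible. This proves \eqref{id1}.

On the new lines $P_0=\sum_na(n)b(n)n^{-s_1-s_2}$ converges absolutely. So $\langle K,P_0\rangle$ is exactly the first sum in \eqref{id2}.

For the second sum, fix $\alpha\in A$ and $\beta\in B$, and put
$$Z(z)=\sum_{q=1}^\infty c_\alpha(q)c_\beta(q)J_{1-z}(q),\qquad J_{1-z}(q)=\sum_{d\mid q}\mu(q/d)d^{1-z}.$$
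Let $c=2\sigma+\Re(\alpha+\beta)$, so that $0<c<\frac12$. By \eqref{triv}, $Z$ converges absolutely and is $O(T^\e)$ in $\Re z\ge c$. Since $r_q(h)=\sum_{d\mid(q,h)}d\mu(q/d)$, we have
$$\sum_{h\ge1}\SSS_{\alpha\beta}(h)h^{-z}=\zeta(z)Z(z)\qquad(\Re z>1).$$
Put $g(h)=\int K(x,x+h)x^{-\alpha}(x+h)^{-\beta}dx$ and
$$g^*(z)=\int_{-\infty}^\infty g(h)|h|^{z-1}\,dh=\iint K(x,y)x^{-\alpha}y^{-\beta}|x-y|^{z-1}\,dx\,dy.$$
On the support of $K$ we have $|h|\le x$. The conditions on $K$ therefore show that $g^*$ is holomorphic in $\Re z\ge c$ and decreases rapidly in vertical strips. As $\SSS_{\alpha\beta}$ is even, Mellin inversion and a shift of contour give
\begin{equation}\label{hsum}
\sum_{h\ne0}\SSS_{\alpha\beta}(h)g(h)=Z(1)g^*(1)+\frac1{2\pi i}\int_{(c)}\zeta(z)Z(z)g^*(z)\,dz.
\end{equation}
The first term is negligible, because $g^*(1)=\widetilde K(1-\alpha,1-\beta)$.

In $g^*(z)$ put $x=ry$. The function $r\mapsto\int K(ry,y)y^{z-\alpha-\beta}dy$ has Mellin transform $\widetilde K(s_1,s_2)$, where $s_2$ is determined by
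\begin{equation}\label{z}
z=s_1+s_2-1+\alpha+\beta.
\end{equation}
So on $\Re z=c$,
$$g^*(z)=\frac1{2\pi i}\int_{(\frac12+\sigma)}\widetilde K(s_1,s_2)\,\Omega\,ds_1,\qquad\Omega=\int_0^\infty r^{-s_1-\alpha}|1-r|^{z-1}\,dr.$$
Here $\Re s_2=\frac12+\sigma$. The numbers $y_1=s_1+\alpha$ and $y_2=s_2+\beta$ have real parts in $[\frac{1+\sigma}2,\frac34]$, so $\Omega$ converges absolutely and is $O(1)$. Splitting at $r=1$ gives two beta integrals. By the reflection formula (cf.\ [BC, Lemma 3.1]),
\begin{align*}
\Omega&=\Gamma(z)\Big(\frac{\Gamma(1-y_1)}{\Gamma(y_2)}+\frac{\Gamma(1-y_2)}{\Gamma(y_1)}\Big)\\
&=\chi(y_1)\chi(y_2)\chi(1-z)\,\frac{1+\cot(\pi y_1/2)\cot(\pi y_2/2)}2.
\end{align*}
Where $\widetilde K$ is not negligible we have $\Im y_1\gg T$ and $-\Im y_2\gg T$, so the last fraction differs from $1$ by an exponentially small amount. Since $\chi(1-z)\zeta(z)=\zeta(1-z)$, the right side of \eqref{hsum} is, up to a negligible error,
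$$\big\langle K,\ \chi(s_1+\alpha)\chi(s_2+\beta)\zeta(1-z)Z(z)\big\rangle.$$
Summing over $\alpha$ and $\beta$ gives $\langle K,P_1\rangle$, by Lemma 4 below. \qed

\section{The local identity}

The following is, in substance, the identity behind [CK3, Theorem 1]. We need it with the shifts translated before they are swapped, and we give a short proof in that form.

\begin{lemma}
Let $\Re s_1=\Re s_2=\frac12+\sigma$, and define $z$ by \eqref{z}. The factor $\mathcal B$ in the term $U=\{\alpha\}$, $V=\{\beta\}$ of $P_1(s_1,s_2)$ equals $\zeta(1-z)Z(z)$.
\end{lemma}

\begin{proof}
Let all summation variables run over the powers of a prime $p$. The Euler factor of $\mathcal B$ at $p$ is the absolutely convergent sum
$$\sum_{dm=en}a_\alpha(d)b_\beta(e)\,d^{-s_1}e^{-s_2}m^{s_2+\beta-1}n^{s_1+\alpha-1}.$$
The solutions of $dm=en$ are $m=re/(d,e)$ and $n=rd/(d,e)$. Summing over $r$ gives
$$(1-p^{z-1})^{-1}\sum_{d,e}a_\alpha(d)b_\beta(e)\,d^{\alpha-1}e^{\beta-1}(d,e)^{1-z}.$$
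Since $(d,e)^{1-z}=\sum_{q\mid(d,e)}J_{1-z}(q)$, this equals
$$(1-p^{z-1})^{-1}\sum_qJ_{1-z}(q)\sum_{d:\,q\mid d}a_\alpha(d)d^{\alpha-1}\sum_{e:\,q\mid e}b_\beta(e)e^{\beta-1}.$$
By \eqref{c}, $Z(z)=F_\alpha(1-\alpha)G_\beta(1-\beta)\prod_pZ_p$ with an absolutely convergent Euler product. The last display is $Z_p$ times the Euler factor at $p$ of
$$\zeta(1-z)F_\alpha(1-\alpha)G_\beta(1-\beta).$$
This product consists of exactly those zeta factors in \eqref{B} which involve a swapped shift. The other zeta factors have arguments with real part greater than $1$, so their Euler products converge absolutely. Their product with $\mathcal A$ is therefore $\prod_pZ_p$, and the lemma follows.
\end{proof}

\end{document}
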